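# A Short Proof of Tate Duality in Positive Dimension over Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosengarten established local duality, the Poitou–Tate sequences and the duality of Tate–Shafarevich groups for all affine commutative group schemes of finite type over local and global function fields. We give a short proof of these theorems. Its arithmetic inputs are Tate–Nakayama duality for tori and the self-duality of the adeles. Duality for finite group schemes, which the original proof assumes, is obtained along the way.

# 1. Introduction and Main Results

## 1.1. Introduction

The theorems of Poitou and Tate govern the cohomology of finite Galois modules over local and global fields. In characteristic $p$ they hold for all finite commutative group schemes if one uses flat cohomology. The local statement is due to Shatz (see [Mi, III.6.10]), and the global one to González-Avilés [GA] and Česnavičius [Če2]. Demarche and Harari [DH2] treated complexes of tori.

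Starting from the finite case, Rosengarten [Ro] proved the corresponding theorems for every affine commutative group scheme $G$ of finite type. His proof, the only one known to us in this generality, fills a memoir. Much of the difficulty comes from the dual sheaf $\widehat G=\mathscr Hom(G,\mathbf G_m)$, which is not representable even for $G=\mathbf G_a$.

We give a short proof of all the main theorems of [Ro, §1.2]. No result of [Ro] is used.

## 1.2. Main results

All fields have characteristic $p>0$. A *group over $k$* is an affine commutative $k$-group scheme of finite type. We write $A^*=\operatorname{Hom}(A,\mathbf Q/\mathbf Z)$. If $A$ is topological, $A^D$ is its Pontryagin dual and $A_{\rm pro}$ is its completion with respect to open subgroups of finite index.

Over a local field $k$, the group $G(k)$ has its usual topology and $H^1(k,G)$ has the topology of [Če1]. The group $\widehat G(k)$ and all cohomology groups of degree at least $2$ are discrete.

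**Theorem 1.2.1.** *Let $G$ be a group over a local field $k$. Then $\widehat G(k)$ is finitely generated, $H^1(k,G)$ and $H^1(k,\widehat G)$ have finite exponent, and $H^2(k,G)$ and $H^2(k,\widehat G)$ are torsion. Cup product and the local invariant give functorial pairings*
$$H^2(k,G)\times\widehat G(k)_{\rm pro},\qquad H^2(k,\widehat G)\times G(k)_{\rm pro},\qquad H^1(k,G)\times H^1(k,\widehat G)\ \longrightarrow\ \mathbf Q/\mathbf Z,$$
*each of which is a Pontryagin duality of locally compact Hausdorff groups.*

The third pairing determines the topology on $H^1(k,\widehat G)$. We check in §3.3 that it is the topology defined in [Ro].

Now let $k$ be a global function field with adele ring $\mathbf A$, and let $G$ be a group over $k$. Choose a flat affine model $\mathscr G$ of finite type over a ring $\mathcal O_S$ of $S$-integers.

**Theorem 1.2.2.** *For almost all places $v$ and for $0\le i\le2$, the maps*
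$$H^i(\mathcal O_v,\mathscr G)\to H^i(k_v,G),\qquad H^{2-i}(\mathcal O_v,\widehat{\mathscr G})\to H^{2-i}(k_v,\widehat G)$$
*are injective, and their images are exact annihilators of each other. Moreover $H^2(\mathcal O_v,\mathscr G)=0$ and $\widehat{\mathscr G}(\mathcal O_v)=\widehat G(k_v)$.*

In the remaining statements, cohomology over $k$ is discrete, $G(\mathbf A)$ has the adelic topology, and $\widehat G(\mathbf A)$ has the topology induced from $\prod_v\widehat G(k_v)$. Put $\text{Ш}^i(\mathscr F)=\ker(H^i(k,\mathscr F)\to H^i(\mathbf A,\mathscr F))$.

**Theorem 1.2.3.** *There is an exact sequence, functorial in $G$,*
$$\begin{aligned}0\to{}&G(k)_{\rm pro}\to G(\mathbf A)_{\rm pro}\to H^2(k,\widehat G)^*\\ \to{}&H^1(k,G)\to H^1(\mathbf A,G)\to H^1(k,\widehat G)^*\\ \to{}&H^2(k,G)\to H^2(\mathbf A,G)\to\widehat G(k)^*\to0.\end{aligned}$$

The maps within a row are restriction and the sum of the local pairings. The maps between rows are the composites $H^j(k,\widehat G)^*\twoheadrightarrow\text{Ш}^j(\widehat G)^*\simeq\text{Ш}^{3-j}(G)\hookrightarrow H^{3-j}(k,G)$ supplied by the next theorem.

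**Theorem 1.2.4.** *For $i=1,2$ the groups $\text{Ш}^i(G)$ and $\text{Ш}^i(\widehat G)$ are finite, and there are functorial perfect pairings $\text{Ш}^i(G)\times\text{Ш}^{3-i}(\widehat G)\to\mathbf Q/\mathbf Z$.*

**Theorem 1.2.5.** *With the analogous maps, there is an exact sequence, functorial in $G$,*
$$\begin{aligned}0\to{}&\widehat G(k)_{\rm pro}\to\widehat G(\mathbf A)_{\rm pro}\to H^2(k,G)^*\\ \to{}&H^1(k,\widehat G)\to H^1(\mathbf A,\widehat G)\to H^1(k,G)^*\\ \to{}&H^2(k,\widehat G)\to H^2(\mathbf A,\widehat G)\to(G(k)_{\rm pro})^D\to0.\end{aligned}$$

**Remark 1.2.6.** Apart from standard facts on algebraic groups and sheaves, we use four published results.

**(I) Tate–Nakayama duality** ([Mi, I.1.8, I.2.1, I.4.6], [NSW, 7.2.5, 8.3.17]). Let $k$ be local or global, with absolute Galois group $\Gamma$. Let $\mathcal C$ be $k_s^\times$ in the local case. In the global case let $\mathcal C$ be the direct limit of the idele class groups of the finite separable extensions of $k$. Class field theory gives $\operatorname{inv}:H^2(\Gamma,\mathcal C)\simeq\mathbf Q/\mathbf Z$. For a $\Gamma$-lattice $X$, the cup product map
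$$H^i(\Gamma,\operatorname{Hom}(X,\mathcal C))\to H^{2-i}(\Gamma,X)^*$$
is bijective for every integer $i\neq0$. For $i=0$ it identifies the target with the profinite completion of the source.

The source in degree $0$ is a closed subgroup of a power of $L^\times$, or of $\mathbf A_L^\times/L^\times$, where $L$ splits $X$. It therefore has the form $(\text{profinite})\times\mathbf Z^s$. Such a group embeds in its profinite completion with uniquely divisible cokernel, and its continuous $\mathbf Q/\mathbf Z$-valued characters have finite order.

**(II) Additive self-duality** ([We, II.§5, IV.§2]). The Pontryagin dual of a local field $k$ is a one-dimensional $k$-vector space. Let $k$ be global and let $\psi=\sum\psi_v$ be a nonzero continuous character of $\mathbf A/k$. Then $\psi(xy)$ identifies $\mathbf A/k$ with $\operatorname{Hom}(k,\mathbf Q/\mathbf Z)$, and for almost all $v$ the ring $\mathcal O_v$ is its own annihilator under $\psi_v(xy)$.

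**(III) The topology on $H^1$** ([Če1, §§3–4]). For a commutative group scheme $G$ locally of finite type over a local field $k$, the group $H^1(k,G)$ is a topological group, Hausdorff if $G$ is of finite type. For an exact sequence $0\to G'\to G\to G''\to0$ of such group schemes, the maps in the cohomology sequence are continuous. The map $G''(k)\to H^1(k,G')$ is open if $G$ is smooth. The map $H^1(k,G')\to H^1(k,G)$ is open if $G''$ is smooth.

**(IV) Smooth groups over products** ([Če2, Lemma 2.12]). Let $R=\prod R_v$ be a product of henselian local rings with finite residue fields. Let $\mathscr H$ be a smooth commutative $R$-group scheme of finite presentation. Then $H^i(R,\mathscr H)\simeq\prod H^i(R_v,\mathscr H)$ for all $i$. Both sides vanish for $i\ge2$, and also for $i=1$ if $\mathscr H$ has connected fibers.

## 1.3. Overview of methods

The proof has three ingredients.

1. We compute $H^*(R,\widehat{\mathbf G}_a)$ in all degrees for any ring $R$ with a one-element $p$-basis, using the Čech complex of Frobenius (§2.3). This one calculation covers $k$, $k_v$, $\mathcal O_v$ and $\prod\mathcal O_v$. It replaces the use in [Ro] of Breen's spectral sequences, Brauer groups of affine spaces, ultraproducts and non-noetherian valuation rings.

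2. We formulate global duality as a single statement about the cone of $R\Gamma(k,G)\to R\Gamma(\mathbf A,G)$, with no topology (§5.1). It reduces formally to tori and $\mathbf G_a$, where it is (I) and (II). This replaces the separate arguments at each term of the sequence and all cocycle computations with Tate–Shafarevich groups.

3. We recover completions, finiteness and the injectivity of integral cohomology from the countability of $H^i(k,G)$ and Baire's theorem (§§5.2–5.4). No finiteness or compactness theorem for general algebraic groups is needed.

Several ideas are borrowed. Propositions 2.2.1, 2.3.2 and 4.2.1 and Lemma 5.2.1 reprove or extend statements of [Ro]. Also from [Ro] come the passage to rings with surjective Frobenius in §2.2 and the comparison of one-dimensional vector spaces for $\mathbf G_a$. The Artin–Hasse exponential is used to study extensions by Sekiguchi and Suwa [SS], and descent along Frobenius is the method of Artin and Milne [AM]. Lemma 2.3.1 is an fppf variant of vanishing results of Bhatt, Mathew and Vologodsky [BMV, §3]; see also [Dr, §2.1] and [HL].

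Deducing the nine-term sequence from a duality for idele classes is Tate's method for finite modules [Mi, I.§4]. Cones of Godement complexes are used as in [DH1]. The adelic point of view is that of [Če2], and a formulation by cones also appears in [Cl].

## 1.4. Notation and terminology

Cohomology is taken on the big fppf site of affine schemes. For smooth commutative group schemes it agrees with étale cohomology, and over a henselian local ring it is computed in positive degrees on the residue field [Gr, 11.7]. Cohomology of affine schemes commutes with filtered direct limits of sheaves. It commutes with filtered direct limits of rings whenever the coefficient sheaf does [SGA4, VI–VII]. This applies to $G$, to $\widehat G$, and to the sheaf $\widehat W$ of §2.2.

A *character* of an abelian group is a homomorphism to the discrete group $\mathbf Q/\mathbf Z$. For a topological group $A$, we write $A^\vee$ for the group of continuous characters. Its torsion subgroup $A^\vee_{\rm tors}$ equals $(A_{\rm pro})^D$.

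A homomorphism of abelian groups is *nearly bijective* if it is injective with uniquely divisible cokernel.

# 2. General Fields

This chapter contains the parts of the proof that involve no arithmetic. Its main result is Proposition 2.3.2.

## 2.1. Structure of affine commutative groups

**Lemma 2.1.1.** *Let $G$ be a group over a field $k$.*

(i) *There are exact sequences of groups*
$$0\to M\to G\to U\to0,\qquad 0\to M\to T_1\to T_2\to0,\qquad 0\to U\to U_1\to U_2\to0,$$
*where the $T_i$ are tori and the $U_i$ are split unipotent, that is, iterated extensions of $\mathbf G_a$.*

(ii) *For some $m\ge1$, multiplication by $m$ on $G$ factors through a subtorus $T$.*

(iii) *There is an exact sequence $0\to G\to P\to Q\to0$ with $P,Q$ smooth connected groups and $H^1(K,P)=0$ for every field $K\supset k$.*

*Proof.* By [DG, IV.3.1.1], $G$ is an extension of a unipotent group $U$ by a group $M$ of multiplicative type, and the extension splits over $\bar k$. Writing the character module of $M$ as a quotient of a lattice gives $T_1$ and $T_2$. If $T$ is the maximal torus of $M$, then $G/T$ has finite exponent. This proves (ii).

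By [DG, V.1.2.5], $U_{\bar k}$ embeds in a power $W_n^r$ of a truncated Witt group. So for some finite extension $L/k$ we have $U_L\subset W_n^r$ and $G_L\subset\mathbf G_m^a\times W_n^r$. Take
$$U_1=\mathrm R_{L/k}(W_n^r),\qquad P=\mathrm R_{L/k}(\mathbf G_m^a\times W_n^r).$$
The group $U_1$ is split, hence so is its quotient $U_2$. The scheme $P$ is open in an affine space, and $H^1(K,P)\subset H^1(K\otimes_kL,\mathbf G_m^a\times W_n^r)=0$. ∎

**Corollary 2.1.2.** *The group $\widehat G(k)$ is finitely generated. The groups $H^i(k,G)$ and $H^i(k,\widehat G)$ are torsion for $i\ge1$, and have finite exponent for $i=1$. If $k$ is countable, so is every $H^i(k,G)$.*

*Proof.* We have $\widehat G(k)\subset\widehat M(k)$. The second assertion reduces by (ii) to the Galois cohomology of tori and lattices. The third reduces by (iii) to the Galois cohomology of the countable modules $P(k_s)$ and $Q(k_s)$. ∎

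## 2.2. Vanishing of $\mathscr Ext^1(\cdot,\mathbf G_m)$

We show here that $G\mapsto\widehat G$ is exact.

For an $\mathbf F_p$-algebra $B$, possibly without unit, let $\widehat W(B)$ be the additive group of Witt vectors $(a_0,a_1,\dots)=\sum V^i[a_i]$ whose entries are nilpotent and almost all zero. Frobenius acts by $F(a_i)=(a_i^p)$. The map $F:\widehat W\to\widehat W$ is a surjection of fppf sheaves. Put
$$\Phi(x,y)=\big((x+y)^p-x^p-y^p\big)/p\in\mathbf Z[x,y].$$

We need two properties of Witt addition. First, it is componentwise if all products of $p$ elements of $B$ vanish, since the nonlinear monomials in the addition law have degree at least $p$. Second,
$$[x]+[y]=(x+y,\,-\Phi(x,y),\,\dots),\tag{2.1}$$
where the $i$th entry is homogeneous of degree $p^i$.

Let $E(z)=1+z+\cdots$ be the Artin–Hasse exponential. The map $(a_i)\mapsto\prod E(a_ix^{p^i})$ is a homomorphism $\widehat W(B)\to B[x]^\times$. It induces the classical isomorphism
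$$\ker(F:\widehat W\to\widehat W)\simeq\widehat{\mathbf G}_a.\tag{2.2}$$
Indeed, $\sum b_nx^n$ with $b_0=1$ is a homomorphism $\mathbf G_a\to\mathbf G_m$ exactly when $b_mb_n=\binom{m+n}{m}b_{m+n}$. These are the relations of a divided power algebra. Their solutions are given by arbitrary $a_i=b_{p^i}$ with $a_i^p=0$, and then $\sum b_nx^n=\prod E(a_ix^{p^i})$. The scalar action of $B$ on $\mathbf G_a$ makes $\widehat{\mathbf G}_a(B)$ a $B$-module, with $b\cdot(a_i)=(b^{p^i}a_i)$.

Call $B$ *semiperfect* if its Frobenius is surjective. Quotients of $B$ are then semiperfect, and $B_{\rm red}$ is perfect. By repeatedly adjoining $p$th roots, one maps any $\mathbf F_p$-algebra to a semiperfect ring that is a filtered direct limit of fppf covers of it.

**Proposition 2.2.1.** *The sheaf $\mathscr Ext^1(\mathbf G_a,\mathbf G_m)$ vanishes in characteristic $p$.*

*Proof.* An extension $\mathscr E$ of $\mathbf G_a$ by $\mathbf G_m$ is a smooth affine group scheme. By a limit argument it suffices to split it when the base $B$ is semiperfect.

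Verschiebung is functorial for flat commutative group schemes [SGA3, VII$_A$, 4.3]. It is zero on $\mathbf G_a$ and the identity on $\mathbf G_m$, so it gives a retraction $\mathscr E^{(p)}\to\mathbf G_m$. Thus $\mathscr E$ splits over the perfect ring $B_{\rm red}$, and hence modulo a nilpotent ideal $I$. By induction we may assume $I^2=0$.

By smoothness, the splitting modulo $I$ lifts to a section of schemes. Its failure to be additive is $1+c$, where $c\in I[x,y]$ is a symmetric additive $2$-cocycle. By Lazard's lemma [La, Lemme 3], such a cocycle is, up to a coboundary, a finite sum $\sum c_n\Phi(x^{p^n},y^{p^n})$ with $c_n\in I$.

Write $c_n=a^p$. Then $a^{p^2}=0$, so (2.1) gives $[ax]+[ay]=[a(x+y)]+V[-c_n\Phi(x,y)]$. Therefore
$$\frac{E(a(x+y))}{E(ax)E(ay)}=1+c_n\Phi(x,y).$$
Substituting $x^{p^n},y^{p^n}$ and multiplying over $n$ shows that $1+c$ is a coboundary. ∎

**Corollary 2.2.2.** *Let $0\to\mathscr G'\to\mathscr G\to\mathscr G''\to0$ be an exact sequence of commutative group schemes over an $\mathbf F_p$-algebra. Suppose that $\mathscr G''$ is, fppf locally on the base, an iterated extension of finite locally free groups and copies of $\mathbf G_m$ and $\mathbf G_a$. Then the dual sequence is exact. In particular $G\mapsto\widehat G$ is exact on groups over a field.*

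*Proof.* The sheaf $\mathscr Ext^1(\cdot,\mathbf G_m)$ vanishes on $\mathbf G_a$ by the proposition, and on $\mathbf G_m$ and finite locally free groups by [SGA7, VIII, 3.3.1]. So it vanishes on $\mathscr G''$. ∎

## 2.3. Cohomology of $\widehat{\mathbf G}_a$

We first show that the higher cohomology of $\widehat W$ does not see nilpotents.

**Lemma 2.3.1.** *Let $I$ be a nilpotent ideal of an $\mathbf F_p$-algebra $B$. Then the fiber of $R\Gamma(B,\widehat W)\to R\Gamma(B/I,\widehat W)$ is $\widehat W(I)$, placed in degree $0$.*

*Proof.* Pullback along absolute Frobenius is an endomorphism of every sheaf over $\mathbf F_p$, natural in the sheaf. On $\widehat W$ it is $F$. Applying this to an injective resolution shows that $F$ acts on $H^j(B,\widehat W)$ as pullback along the Frobenius of $B$. This action is locally nilpotent, since $\widehat W=\varinjlim\ker F^n$. Hence $H^j(B,\widehat W)=0$ when $B$ is perfect.

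Let $\iota:\operatorname{Spec}B/I\to\operatorname{Spec}B$ be the inclusion. The map $\widehat W\to\iota_*\widehat W$ is surjective on every $B$-algebra $B'$, with kernel $\widehat W(IB')$. This kernel has a finite filtration whose graded pieces are direct sums of the functors $B'\mapsto I^aB'/I^{a+1}B'$. These commute with flat base change, so their Čech complexes for affine fppf covers are exact in positive degrees. The kernel therefore has no higher cohomology on affine schemes, and
$$H^j(B,\widehat W)=H^j(B,\iota_*\widehat W)\qquad(j\ge1).$$

It remains to show that $R^j\iota_*\widehat W=0$ for $j\ge1$. This sheaf is associated with $B'\mapsto H^j(B'/IB',\widehat W)$. So it vanishes as soon as $H^j(\cdot,\widehat W)$ vanishes on semiperfect rings.

We prove the latter by induction on $j\geq1$. The inductive hypothesis gives $R^q\iota_*\widehat W=0$ for $0<q<j$, for all $B$ and $I$. By the Leray spectral sequence, $H^j(B,\widehat W)\to H^j(B/I,\widehat W)$ is injective. Now let $B$ be semiperfect, and pass to the limit over its nilpotent ideals. We get $H^j(B,\widehat W)\hookrightarrow H^j(B_{\rm red},\widehat W)=0$. ∎

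An element $t$ of an $\mathbf F_p$-algebra $R$ is a *$p$-basis* if every element of $R$ is uniquely of the form $\sum_{0\le i<p}a_i^pt^i$.

**Proposition 2.3.2.** *There is a class $\gamma\in H^2(\mathbf F_p[t],\widehat{\mathbf G}_a)$ with the following property. If $R$ has $p$-basis $t$, then $H^j(R,\widehat{\mathbf G}_a)=0$ for $j\ne2$, and $H^2(R,\widehat{\mathbf G}_a)$ is the free $R$-module on the image of $\gamma$.*

*Proof.* Let $R_0=R[s]/(s^p-t)$, and let $R_\bullet$ be the cosimplicial ring of its tensor powers over $R$. Write $s=s_0,s_1,\dots,s_n$ for the copies of $s$ in $R_n$, and put $\varepsilon_i=s_i-s_{i-1}$. Then
$$R_n=R_0[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1^p,\dots,\varepsilon_n^p).$$
Let $J_n=(\varepsilon_1,\dots,\varepsilon_n)$. The $p$th power map is a bijection $R_0\to R$. So it defines a surjection $\rho:R_n\to R$ with kernel $J_n$. Since $R$ is reduced, (2.2) gives $\widehat{\mathbf G}_a(R_\bullet)=\widehat W(J_\bullet)$.

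*Step 1: the Čech complex $\widehat W(J_\bullet)$ computes $H^*(R,\widehat{\mathbf G}_a)$.*

Let $\mathscr I$ be an injective resolution of $\widehat W$. Let $\mathscr K$ be the mapping fiber of Frobenius pullback $\mathscr I\to\mathscr I$. By (2.2), $\mathscr K$ is an injective resolution of $\widehat{\mathbf G}_a$.

The Frobenius of $R_\bullet$ factors as $R_\bullet\xrightarrow{\rho}R\to R_\bullet$, with $R$ viewed as a constant cosimplicial ring. So the Čech-to-derived comparison map factors as
$$\widehat W(J_\bullet)\longrightarrow\operatorname{Tot}\operatorname{Fib}\big(\mathscr I(R_\bullet)\xrightarrow{\rho}\mathscr I(R)\big)\longrightarrow\operatorname{Tot}\mathscr K(R_\bullet)\simeq\mathscr K(R).$$
The first arrow is a quasi-isomorphism by Lemma 2.3.1, applied in each cosimplicial degree. The second is one because $\mathscr I(R)\to\operatorname{Tot}\mathscr I(R_\bullet)$ is. The comparison map is natural in the sheaf, so it is $R$-linear on cohomology.

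*Step 2: the additive complex $R_\bullet$.*

Filter $R_\bullet$ by the powers of $J_\bullet$. The associated graded complex is $R_0$ tensored with the cobar complex of the coalgebra $\mathbf F_p[\varepsilon]/(\varepsilon^p)$, with $\varepsilon$ primitive. This cobar complex computes $\operatorname{Ext}_{\mathbf F_p[u]/(u^p)}(\mathbf F_p,\mathbf F_p)$. The periodic resolution with differentials $u,u^{p-1},u,\dots$ shows that its $n$th cohomology is one-dimensional, of degree $w(n)$ in the $\varepsilon_i$, where
$$w(2r)=rp,\qquad w(2r+1)=rp+1.$$
For $n=0,1,2$, generators are $1$, $\varepsilon=\varepsilon_1$ and $\Phi=\Phi(\varepsilon_1,\varepsilon_2)$. The last is not a coboundary because there are no $1$-cochains of degree $p$.

The filtration is finite in each degree and $w$ is strictly increasing. So its spectral sequence reduces to a single complex
$$K^0\xrightarrow{d^0}K^1\xrightarrow{d^1}K^2\xrightarrow{d^2}\cdots,\qquad K^n=H^n(\operatorname{gr}^{w(n)}R_\bullet)\simeq R_0,$$
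with the same cohomology as $R_\bullet$. To compute $d^n$, one represents a class by $f\in J_n^{w(n)}$ with $df\in J_{n+1}^{w(n+1)}$, and takes the class of $df$. Thus $d^n$ depends only on the subquotient $J_\bullet^{w(n)}/J_\bullet^{w(n+1)+1}$.

By faithfully flat descent, $K^\bullet$ is exact in positive degrees. We have $d^0a=(da/ds)\,\varepsilon$. Hence $\ker d^2\simeq\operatorname{coker}d^0$ is a cyclic $R$-module, say $Rb\Phi$ with $b\in R_0$. It contains $\Phi$, which is a cocycle in $R_\bullet$ itself. So $b$ is the inverse of an element of $R$, and therefore $b\in R^\times$. We conclude that
$$\ker d^2=R\Phi.\tag{2.3}$$

*Step 3: the complex $\widehat W(J_\bullet)$.*

Filter it by the subcomplexes $\widehat W(J_\bullet^m)$, $m\ge1$. The graded pieces are $\bigoplus_{i\ge0}V^i(J_\bullet^m/J_\bullet^{m+1})$. As in Step 2, the cohomology is that of a complex
$$\widetilde K^1\xrightarrow{\tilde d^1}\widetilde K^2\xrightarrow{\tilde d^2}\cdots,\qquad\widetilde K^n=\bigoplus_{i\ge0}V^iK^n,$$
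whose differentials commute with $V$.

For $n\ge2$ we have $p\,w(n)>w(n+1)$. So Witt addition is componentwise on the subquotient that determines $\tilde d^n$, and $\tilde d^n=\bigoplus d^n$. Hence there is no cohomology in degrees at least $3$. By (2.3), $\ker\tilde d^2=\bigoplus V^i(R\Phi)$.

To compute $\tilde d^1$, lift $a\varepsilon\in K^1$ to $f\in J_1$ with $df\in J_2^p$. Let $f_0,f_1,f_2$ be the cofaces of $f$. Then $f_0+f_2=f_1+df$, and modulo $J_2^2$ we have $f_0\equiv a\varepsilon_2$ and $f_2\equiv a\varepsilon_1$. In $\widehat W(J_2/J_2^{p+1})$, formula (2.1) gives
$$[f_0]+[f_2]=[f_1+df]-V[a^p\Phi]=[f_1]+[df]-V[a^p\Phi].$$
Therefore
$$\tilde d^1\big(V^i(a\varepsilon)\big)=V^i\big(d^1(a\varepsilon)\big)-V^{i+1}(a^p\Phi).$$

The map $a\mapsto a^p$ is a bijection $R_0\to R$. By induction on the highest power of $V$, it follows that $\tilde d^1$ is injective and that its image is a complement to $V^0(R\Phi)$ in $\ker\tilde d^2$. So $H^0=H^1=0$ and $H^2\simeq R\Phi$, on which $R$ acts by multiplication. Everything is natural in $(R,t)$, so we may take for $\gamma$ the class corresponding to $\Phi$ over $\mathbf F_p[t]$. ∎

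## 2.4. Cones and dévissage

Let $C(R,\mathscr F)$ be the complex of sections over $R$ of the Godement resolution of $\mathscr F$. It computes $H^*(R,\mathscr F)$, is functorial in $R$, is exact in $\mathscr F$, and carries natural cup products (compare [DH1, §4]).

For a ring map $R\to R'$, let $C(R\to R',\mathscr F)$ be the cone of $C(R,\mathscr F)\to C(R',\mathscr F)$. Its cohomology lies in an exact sequence
$$\cdots\to H^i(R,\mathscr F)\to H^i(R',\mathscr F)\to H^i(R\to R',\mathscr F)\to H^{i+1}(R,\mathscr F)\to\cdots.\tag{2.4}$$

Cup product on the right, applied to both components of the cone, gives a map of complexes
$$C(R\to R',G)\otimes C(R,\widehat G)\to C(R\to R',\mathbf G_m).$$
Suppose we are given a homomorphism $\operatorname{inv}:H^2(R\to R',\mathbf G_m)\to\mathbf Q/\mathbf Z$. Since $\mathbf Q/\mathbf Z$ is injective, it comes from a map of complexes $C(R\to R',\mathbf G_m)\to\mathbf Q/\mathbf Z[-2]$. Fixing one, we get maps of complexes, natural in $G$,
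$$C(R\to R',G)\to C(R,\widehat G)^*[-2],\qquad C(R,\widehat G)\to C(R\to R',G)^*[-2].\tag{2.5}$$

**Lemma 2.4.1.** *Let $\theta:A\to B$ be a natural transformation of exact functors, both covariant or both contravariant, from groups over $k$ to complexes of abelian groups. Suppose that $H^i(\theta)$ is nearly bijective for all $i$ on tori and on $\mathbf G_a$. Then the same holds on every group $G$. If for some $i$ the map $H^i(\theta)$ is bijective on tori, then it is bijective on $G$.*

*Proof.* Let $D^i(G)$ be the cohomology of the cone of $\theta_G$. By the five lemma and Lemma 2.1.1(i), multiplication by any $n\ge1$ is bijective on $D^i(G)$.

Take $T$ and $m$ as in Lemma 2.1.1(ii). The boundary map $D^i(T)\to H^{i+1}(A(T))$ is zero. So the boundary map $D^i(G)\to H^{i+1}(A(G))$ is killed by $m$. Its source is divisible, so it is zero. Thus $H^i(\theta_G)$ is injective with cokernel $D^i(G)$, for all $i$.

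If $D^i(T)=0$, then $m$ kills $D^i(G)$, so $D^i(G)=0$. ∎

The proof involves only finitely many groups and maps. It therefore applies equally to models, once these groups and maps have been spread out.

# 3. Local Fields

In this chapter $k$ is a local field. We prove Theorem 1.2.1 in all degrees at once.

## 3.1. Continuous characters

**Lemma 3.1.1.** (i) *A continuous homomorphism $A\to B$ of locally compact Hausdorff abelian groups is open if $A$ is $\sigma$-compact and the cokernel is countable. In particular, a countable locally compact Hausdorff abelian group is discrete.*

(ii) *A continuous character of a closed subgroup $A$ of a locally profinite abelian group $B$ extends continuously to $B$.*

*Proof.* (i) The open mapping theorem, a consequence of Baire's theorem, gives this for surjective maps. Apply it to a surjection $A\times\mathbf Z^{(\mathbf N)}\to B$ extending the given map.

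(ii) Choose an open subgroup $B_0$ such that the character kills $A\cap B_0$. Extend it by zero on $B_0$, and then use the injectivity of $\mathbf Q/\mathbf Z$. ∎

By (III) and Lemma 2.1.1(iii), $H^1(k,G)$ is a Hausdorff topological quotient of $Q(k)$. So $H^0(k,G)$ and $H^1(k,G)$ are second countable and locally profinite.

Consider the cohomology sequence of a short exact sequence of groups. Each map has closed image, since that image is the kernel of the next map. Each map is open onto its image, either by Lemma 3.1.1(i) or because its target is discrete. By Lemma 3.1.1(ii), *the sequence remains exact after applying $(\cdot)^\vee$.*

**Lemma 3.1.2.** *Every $\alpha\in H^j(k,\widehat G)$ defines a continuous character of $H^{2-j}(k,G)$.*

*Proof.* Let $j=2$. The cup product of the universal point $\mathrm{id}\in G(G)$ with $\alpha$ is a class in $H^2_{\text{ét}}(G,\mathbf G_m)$ whose value at $g\in G(k)$ is $g\cup\alpha$. This class vanishes at the origin. It therefore vanishes on the henselization there, and so on an étale neighborhood $Y\to G$ with a $k$-point over the origin. The image of $Y(k)$ is a neighborhood of $0$ that is killed by $\alpha$.

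For $j=1$, the pullback of the character to $Q(k)$ is given, up to sign, by the image of $\alpha$ in $H^2(k,\widehat Q)$. So it is continuous. In the other degrees $H^{2-j}(k,G)$ is discrete. ∎

## 3.2. Local duality

The group $H^i(k,G)^\vee$ is a $\widehat{\mathbf Z}$-module, because $\mathbf Q/\mathbf Z$ is one. So cup product gives maps
$$H^j(k,\widehat G)\otimes\widehat{\mathbf Z}\longrightarrow H^{2-j}(k,G)^\vee\qquad(j\in\mathbf Z).\tag{3.1}$$
By Corollary 2.1.2, the left side is $\widehat G(k)_{\rm pro}$ for $j=0$, and is $H^j(k,\widehat G)$ otherwise.

**Proposition 3.2.1.** *The maps* (3.1) *are bijective.*

*Proof.* Both sides turn short exact sequences of groups into long exact sequences. For the left side this follows from Corollary 2.2.2 and the flatness of $\widehat{\mathbf Z}$, and for the right side from §3.1. The maps (3.1) respect these sequences up to sign. By the five lemma and Lemma 2.1.1(i), it suffices to treat tori and $\mathbf G_a$. The case of tori is (I).

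For $\mathbf G_a$, both sides vanish unless $j=2$. In that degree (3.1) is a $k$-linear map between one-dimensional spaces, by Proposition 2.3.2 and (II). We need only show that it is nonzero.

The dual of the Artin–Schreier sequence is
$$0\to\widehat{\mathbf G}_a\to\widehat{\mathbf G}_a\to\mu_p\to0,$$
where the last map is evaluation at $1$. Since $H^3(k,\widehat{\mathbf G}_a)=0$, pairing with $1\in k$ maps $H^2(k,\widehat{\mathbf G}_a)$ onto $H^2(k,\mu_p)=\operatorname{Br}(k)[p]\ne0$. ∎

*Proof of Theorem 1.2.1.* The preliminary assertions are in Corollary 2.1.2. We apply the proposition in three degrees.

For $j=0$ it gives a bijection $\widehat G(k)_{\rm pro}\to H^2(k,G)^D$ of compact groups. This map is continuous because $H^2(k,G)$ is torsion.

For $j=2$ it identifies the torsion group $H^2(k,\widehat G)$ with $G(k)^\vee=G(k)^\vee_{\rm tors}=(G(k)_{\rm pro})^D$.

For $j=1$ it identifies $H^1(k,\widehat G)$ with $H^1(k,G)^\vee$. This equals $H^1(k,G)^D$, because $H^1(k,G)$ has finite exponent. ∎

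## 3.3. The topology on $H^1(k,\widehat G)$

This section is needed only to match our statement with that of [Ro]. There one takes a subgroup $H\subset G$ such that $G/H$ is split unipotent and $H$ is an extension of a finite group $N$ by a torus $T$. Then $\widehat H$ is a group scheme locally of finite type, and $H^1(k,\widehat G)$ receives the topology induced by the topology of [Če1] on $H^1(k,\widehat H)$.

**Proposition 3.3.1.** *For any such $H$, this topology is the topology of $H^1(k,G)^D$.*

*Proof.* The map $H^1(k,H)\to H^1(k,G)$ is surjective, hence open. Its dual is therefore a closed embedding, and we may assume $G=H$.

Suppose first that $G=N$. By Lemma 3.1.2 for $N$ and $\widehat N$, the pairing is continuous in each variable. Take a countable basis of compact open subgroups of $H^1(k,N)$. Their annihilators are closed and cover $H^1(k,\widehat N)$, so one of them is open by Baire's theorem. Any compact subset is covered by finitely many cosets of the corresponding subgroup, so its annihilator is open too. The bijection $H^1(k,\widehat N)\to H^1(k,N)^D$ is thus continuous. It is a homeomorphism by Lemma 3.1.1(i).

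In general, $H^1(k,\widehat N)\to H^1(k,\widehat H)$ is continuous and open for both topologies on the target. For the topology of [Če1], this is (III), since $\widehat T$ is étale. For the dual topology it follows from Lemma 3.1.1(i), since the cokernel lies in the finite group $H^1(k,\widehat T)$. So the two topologies agree. ∎

# 4. Local Integral Cohomology

From now on $k$ is a global function field. We prove a duality over $\mathcal O_v$ and compute the cohomology of $\prod\mathcal O_v$. Theorem 1.2.2 needs one more fact, which comes from global duality in §5.2.

## 4.1. Duality over $\mathcal O_v$

Fix $t\in k\smallsetminus k^p$. It is a $p$-basis of $k$ and of every $k_v$. It is also a $p$-basis of $\mathcal O_v$ whenever $t$ is regular and $dt$ is nonvanishing at $v$. With $\gamma$ as in Proposition 2.3.2, put
$$\psi_v(x)=\operatorname{inv}_v(x\cup\gamma)\qquad(x\in k_v).$$
This character is continuous and nonzero by Proposition 3.2.1. It kills $\mathcal O_v$ when $t\in\mathcal O_v$, since $\operatorname{Br}(\mathcal O_v)=0$. By the reciprocity law for $\operatorname{Br}(k)$, the sum $\psi=\sum\psi_v$ is a character of $\mathbf A/k$. So (II) applies to $\psi$.

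Fix $G$. Any two models agree at almost all places, so we are free to enlarge $S$. We take $S$ so large that the following conditions hold.

* The groups, maps and exact sequences of Lemma 2.1.1, including the filtrations of $U_1$ and $U_2$, extend to flat affine models over $\mathcal O_S$. These models satisfy the hypothesis on $\mathscr G''$ in Corollary 2.2.2.
* The models of the tori are tori, split by a finite Galois extension $L/k$ unramified outside $S$. The models $\mathscr P,\mathscr Q$ of $P,Q$ are smooth with connected fibers.
* For $v\notin S$, the element $t$ is a $p$-basis of $\mathcal O_v$, and $\mathcal O_v$ is its own annihilator under $\psi_v(xy)$.

Let $v\notin S$. By (IV), tori and $\mathbf G_a$ have no higher cohomology over $\mathcal O_v$. So Lemma 2.1.1(i) gives
$$H^i(\mathcal O_v,\mathscr G)=0\qquad(i\ge2).\tag{4.1}$$
Also $H^2(\mathcal O_v\to k_v,\mathbf G_m)=\operatorname{Br}(k_v)$, so the local invariant defines the maps (2.5).

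**Proposition 4.1.1.** *For $v\notin S$, the map*
$$H^j(\mathcal O_v,\widehat{\mathscr G})\to H^{2-j}(\mathcal O_v\to k_v,\mathscr G)^*$$
*is bijective for $j\ne0$ and nearly bijective for $j=0$.*

*Proof.* We check the hypotheses of Lemma 2.4.1. For $\mathbf G_a$, both sides vanish unless $j=2$. In that degree the map is $\mathcal O_v\gamma\to(k_v/\mathcal O_v)^*$, which is bijective by the choice of $S$.

Let $\mathscr T$ be a torus with character lattice $X$, and let $\sigma$ be Frobenius at $v$. Then $H^j(\mathcal O_v,X)=H^j(\widehat{\mathbf Z},X)$. For $j\le1$ this group equals $H^j(k_v,X)$, and the target is $H^{2-j}(k_v,\mathscr T)^*$, so (I) applies. For $j\ge3$ both sides vanish.

Let $j=2$. The valuation identifies $\mathscr T(k_v)/\mathscr T(\mathcal O_v)$ with $\operatorname{Hom}(X_\sigma,\mathbf Z)$, where $X_\sigma$ denotes coinvariants. On the other side,
$$H^2(\widehat{\mathbf Z},X)=H^1(\widehat{\mathbf Z},X\otimes\mathbf Q/\mathbf Z)=X_\sigma\otimes\mathbf Q/\mathbf Z.$$
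The local invariant is defined by applying the valuation and this same identification with $X=\mathbf Z$. So the pairing is evaluation, and it identifies $X_\sigma\otimes\mathbf Q/\mathbf Z$ with $\operatorname{Hom}(X_\sigma,\mathbf Z)^*$. ∎

## 4.2. Cohomology of products

Put $\mathcal O^S=\prod_{v\notin S}\mathcal O_v$.

**Proposition 4.2.1.** (i) *The map $H^i(\mathcal O^S,\mathscr G)\to\prod_{v\notin S}H^i(\mathcal O_v,\mathscr G)$ is bijective for all $i$.*

(ii) *The map $H^j(\mathcal O^S,\widehat{\mathscr G})\to\prod_{v\notin S}H^j(\mathcal O_v,\widehat{\mathscr G})$ is injective for all $j$. For $j\ge1$ its image is the torsion subgroup.*

*Proof.* Apply Lemma 2.4.1 to $C(\mathcal O^S,\cdot)\to\prod C(\mathcal O_v,\cdot)$. Part (i) then follows from (IV).

For (ii), the case of $\mathbf G_a$ follows from Proposition 2.3.2, because $t$ is a $p$-basis of $\mathcal O^S$. Let $X$ be the character lattice of one of our tori. We show that $H^j(\mathcal O^S,X)$ is torsion for $j\ge1$, and that the comparison map for $X$ is nearly bijective in every degree. Lemmas 2.1.1(ii) and 2.4.1 then give the same two properties for $\widehat{\mathscr G}$, and they imply (ii).

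For the torsion property we use an argument from the proof of [Če2, Lemma 2.12]. A class of positive degree dies on an affine étale cover $Y$. The fibers of $Y$ have degree at most some $r$. By Hensel's lemma, $Y$ has a point over the unramified extension $\mathcal O_v'$ of degree $r!$, for each $v\notin S$. Being affine, $Y$ then has a point over $\prod\mathcal O_v'$. This ring is finite étale of degree $r!$ over $\mathcal O^S$, so $r!$ kills the class.

For any ring, $H^1(\cdot,\mathbf Z)$ is torsion-free, because sections of $\mathbf Z/n$ lift to $\mathbf Z$. The previous paragraph, applied over $L$, thus gives $H^1(\prod_w\mathcal O_w,\mathbf Z)=0$, where $w$ runs over the places of $L$ not above $S$. So $[L:k]$ kills $H^1(\mathcal O^S,X)$. It kills each $H^1(\mathcal O_v,X)$ as well.

Let $D^j$ be the cohomology of the cone of the comparison map for $X$. It is uniquely divisible, by (IV) for the finite étale groups $X/nX$. It remains to prove injectivity in each degree $j$. The kernel in degree $j$ is a quotient of $D^{j-1}$.

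* For $j=0$, the vanishing locus of a section of $X$ is open and closed. An idempotent of $\mathcal O^S$ is determined by its components, so the kernel is zero.
* For $j=1$, the kernel is divisible and of finite exponent, hence zero.
* For $j=2$, the group $D^1$ lies between the torsion groups $\prod H^1(\mathcal O_v,X)$ and $H^2(\mathcal O^S,X)$. So $D^1=0$.
* For $j\ge3$, the $n$-torsion of $H^j(\mathcal O^S,X)$ is a quotient of $H^{j-1}(\mathcal O^S,X/nX)$, which vanishes by (IV). So $H^j(\mathcal O^S,X)=0$. ∎

The adele ring is the direct limit of the rings $\prod_{v\in S}k_v\times\mathcal O^S$. So for $\mathscr F=\mathscr G$ or $\widehat{\mathscr G}$ we have
$$H^i(\mathbf A,\mathscr F)=\varinjlim_S\Big(\prod_{v\in S}H^i(k_v,\mathscr F)\times H^i(\mathcal O^S,\mathscr F)\Big).\tag{4.2}$$
In particular $H^i(\mathbf A,G)=\bigoplus_vH^i(k_v,G)$ for $i\ge2$, and also for $i=1$ if $G$ is a torus.

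# 5. Global Fields

We prove one duality for the cone of $k\to\mathbf A$, and deduce the remaining theorems from it.

## 5.1. Duality for adele classes

Write $\mathsf H^i(G)=H^i(k\to\mathbf A,G)$. We first identify these groups for a torus $T$ with character lattice $X$.

As $K$ runs over finite étale $k$-algebras, the complexes $C(K\to\mathbf A\otimes_kK,T)$ form a complex of acyclic sheaves on the étale site of $k$. For $q>0$ we have $H^q(\mathbf A_K,T)=\bigoplus_wH^q(K_w,T)$. By Krasner's lemma, every class in this direct sum dies over a finite separable extension of $K$. So the only cohomology sheaf of our complex is in degree $0$, and it is
$$T(\mathbf A\otimes_kk_s)/T(k_s)=\operatorname{Hom}(X,\mathcal C).$$
Hence $\mathsf H^i(T)=H^i(\Gamma,\operatorname{Hom}(X,\mathcal C))$.

The product of §2.4 is natural in $K$, and on cohomology sheaves it is the evaluation map $\operatorname{Hom}(X,\mathcal C)\otimes X\to\mathcal C$. It therefore induces the cup product of Galois cohomology.

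In particular, class field theory gives $\operatorname{inv}:\mathsf H^2(\mathbf G_m)\simeq\mathbf Q/\mathbf Z$, whose pullback to $H^2(\mathbf A,\mathbf G_m)$ is the sum of the local invariants. For any $G$, (2.5) now gives maps
$$\theta^i:\mathsf H^i(G)\to H^{2-i}(k,\widehat G)^*.$$
The composite of $\theta^i$ with $H^i(\mathbf A,G)\to\mathsf H^i(G)$ is the sum of the local pairings.

**Theorem 5.1.1.** *The map $\theta^i$ is bijective for $i\ne0$ and nearly bijective for $i=0$.*

*Proof.* For tori this is (I). For $\mathbf G_a$, both sides vanish unless $i=0$, by Proposition 2.3.2. In that degree $\theta^0$ is the map $\mathbf A/k\to(k\gamma)^*$ given by $\psi(xy)$, which is bijective by (II). Now apply Lemma 2.4.1. ∎

## 5.2. Integral annihilators and adelic duality

**Lemma 5.2.1.** *The kernel $N_v$ of $H^1(\mathcal O_v,\mathscr G)\to H^1(k_v,G)$ is zero for almost all $v$.*

*Proof.* By Proposition 4.2.1(i) and (4.2), the group $\prod N_v/\bigoplus N_v$ embeds in $H^1(\mathbf A,G)$. Its elements vanish over every $k_v$, so they pair trivially with $H^1(k,\widehat G)$. Since $\theta^1$ is injective, they vanish in $\mathsf H^1(G)$. By (2.4) they come from $H^1(k,G)$, which is countable. But $\prod N_v/\bigoplus N_v$ is uncountable if infinitely many $N_v$ are nonzero. ∎

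*Proof of Theorem 1.2.2.* Enlarge $S$ so that $N_v=0$ for $v\notin S$. Then $H^i(\mathcal O_v,\mathscr G)\to H^i(k_v,G)$ is injective for every $i$. For $i=0$ this holds because $\mathscr G$ is affine, and for $i\ge2$ by (4.1). Hence
$$H^i(\mathcal O_v\to k_v,\mathscr G)=H^i(k_v,G)/H^i(\mathcal O_v,\mathscr G).$$

For $i=0,1$, Proposition 4.1.1 identifies $H^{2-i}(\mathcal O_v,\widehat{\mathscr G})$ with the group of all characters of this quotient. A class in $H^{2-i}(k_v,\widehat G)$ is determined by its character, by local duality. This gives the injectivity and annihilator statements for these $i$.

For $i=2$, consider
$$\widehat{\mathscr G}(\mathcal O_v)\to\widehat G(k_v)\to H^2(k_v,G)^*.$$
The composite and the second map are nearly bijective, so the first map is too. Its cokernel is finitely generated and divisible, hence zero. ∎

**Corollary 5.2.2.** (i) *For $i=0,1$, the group $H^i(\mathbf A,G)$ is the restricted product of the $H^i(k_v,G)$ with respect to the compact open subgroups $H^i(\mathcal O_v,\mathscr G)$. It is thus second countable and locally profinite. The sum of the local pairings gives*
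$$H^{2-i}(\mathbf A,\widehat G)\simeq H^i(\mathbf A,G)^\vee_{\rm tors}.$$

(ii) *The sum of the local pairings gives $\widehat G(\mathbf A)_{\rm pro}\simeq H^2(\mathbf A,G)^*$.*

*Proof.* (i) By (IV), $H^1(\mathcal O_v,\mathscr P)=0$. So $H^1(\mathcal O_v,\mathscr G)$ is the image of $\mathscr Q(\mathcal O_v)$, and it is compact and open by (III). The first assertion follows from Proposition 4.2.1(i) and (4.2).

A continuous character of a restricted product is a family of continuous local characters, almost all of which kill the given subgroups. By Proposition 3.2.1 and Theorem 1.2.2, $H^i(\mathbf A,G)^\vee$ is therefore the restricted product of the $H^{2-i}(k_v,\widehat G)$ with respect to the $H^{2-i}(\mathcal O_v,\widehat{\mathscr G})$. Its torsion subgroup is $H^{2-i}(\mathbf A,\widehat G)$, by Proposition 4.2.1(ii) and (4.2).

(ii) The subgroup $\widehat G(\mathbf A)\subset\prod\widehat G(k_v)$ contains the direct sum, so it maps onto every finite subproduct. Its completion is therefore
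$$\prod\widehat G(k_v)_{\rm pro}=\Big(\bigoplus H^2(k_v,G)\Big)^*=H^2(\mathbf A,G)^*.\qquad∎$$

## 5.3. The Ш-pairings

Fix $i\in\{0,1\}$ and put $j=2-i$. By (2.4) there is an exact sequence
$$H^i(k,G)\to H^i(\mathbf A,G)\xrightarrow{\lambda}\mathsf H^i(G)\to\text{Ш}^{i+1}(G)\to0.\tag{5.1}$$
The group $\Pi=H^j(k,\widehat G)^*$ is profinite, since $H^j(k,\widehat G)$ is torsion. By Corollary 5.2.2(i), each class in $H^j(k,\widehat G)$ defines a continuous character of $H^i(\mathbf A,G)$. So $\theta^i\lambda:H^i(\mathbf A,G)\to\Pi$ is continuous.

**Proposition 5.3.1.** *The group $\text{Ш}^{i+1}(G)$ is finite. The pairing identifies $H^j(k,\widehat G)$ with the group of characters $\chi$ of $\mathsf H^i(G)$ that have finite order and for which $\chi\lambda$ is continuous.*

*Proof.* Let $n\ge1$. By Theorem 5.1.1, $\mathsf H^i(G)/n=\Pi/n\Pi$. The continuous map
$$\lambda_n:H^i(\mathbf A,G)\to\Pi/n\Pi$$
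thus has cokernel $\text{Ш}^{i+1}(G)/n$, which is countable. By Lemma 3.1.1(i), $\lambda_n$ is open. Its target is compact, so its cokernel is finite.

The group $\text{Ш}^1(G)$ is a subgroup of $H^1(k,G)$, and $\text{Ш}^2(G)$ is a quotient of $\mathsf H^1(G)=H^1(k,\widehat G)^*$. Both have finite exponent by Corollary 2.1.2. So both are finite.

The characters of $\mathsf H^i(G)$ killed by $n$ are the characters of $\Pi/n\Pi$. Since $\lambda_n$ is continuous and open, such a character $\chi$ is continuous on $\Pi/n\Pi$ exactly when $\chi\lambda$ is continuous. By Pontryagin duality, the continuous characters of $\Pi/n\Pi$ form the group $H^j(k,\widehat G)[n]$. ∎

*Proof of Theorem 1.2.4.* By Corollary 5.2.2(i), a class of $H^j(k,\widehat G)$ lies in $\text{Ш}^j(\widehat G)$ exactly when its character $\chi$ satisfies $\chi\lambda=0$. So Proposition 5.3.1 and (5.1) give
$$\text{Ш}^j(\widehat G)\simeq\text{Ш}^{i+1}(G)^*,$$
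and both groups are finite. The isomorphism is functorial because (2.4) and (2.5) are. ∎

## 5.4. The two nine-term sequences

Keep $i\in\{0,1\}$ and $j=2-i$, and note that $\text{Ш}^0(G)=0$.

**Proposition 5.4.1.** *The following sequences are exact:*
$$0\to\text{Ш}^j(\widehat G)\to H^j(k,\widehat G)\to H^j(\mathbf A,\widehat G)\to H^i(k,G)^*_{\rm tors}\to\text{Ш}^i(G)^*\to0,\tag{5.2}$$
$$0\to\text{Ш}^2(G)\to H^2(k,G)\to H^2(\mathbf A,G)\to\widehat G(k)^*\to0.\tag{5.3}$$

*Proof.* Identify $H^j(\mathbf A,\widehat G)$ with $H^i(\mathbf A,G)^\vee_{\rm tors}$. Then (5.2) is a complex, by (5.1). Exactness at its first two terms is the definition of $\text{Ш}^j$. Exactness at its last term holds because $H^1(k,G)$ has finite exponent.

Suppose that $\chi\in H^i(\mathbf A,G)^\vee_{\rm tors}$ kills $H^i(k,G)$. It descends to the image of $\lambda$, which has finite index in $\mathsf H^i(G)$. Any extension to $\mathsf H^i(G)$ therefore has finite order. By Proposition 5.3.1 it comes from $H^j(k,\widehat G)$. This proves exactness at $H^j(\mathbf A,\widehat G)$.

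Next let $\chi_0$ be a character of $H^i(k,G)/\text{Ш}^i(G)$ killed by some $n\geq1$. This quotient is the kernel of $\theta^i\lambda$, so it is closed in $H^i(\mathbf A,G)$. It is countable, hence discrete. By Lemma 3.1.1(ii), $\chi_0$ extends to a continuous character $\chi$ of $H^i(\mathbf A,G)$. We must show that $\chi$ has finite order. Take $T$ and $m$ as in Lemma 2.1.1(ii), and recall that $L$ splits $T$.

For $i=1$, the integer $m[L:k]$ kills every $H^1(k_v,G)$, so it kills $\chi$. For $i=0$, pull $n\chi$ back along the norm $T(\mathbf A_L)\to T(\mathbf A)$. The result is a continuous character of $T(\mathbf A_L)/T(L)$, which is a power of the idele class group of $L$. So it has finite order. The image of the norm contains $m[L:k]\,G(\mathbf A)$, so $\chi$ has finite order too. This proves (5.2).

For (5.3), use (2.4) and the bijectivity of $\theta^2$. Only the surjectivity on the right remains. For any one place $v$, the map $H^2(k_v,G)=\widehat G(k_v)^*\to\widehat G(k)^*$ is already surjective, because $\widehat G(k)\subset\widehat G(k_v)$. ∎

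*Proof of Theorem 1.2.3.* For $i=0$, the sequence (5.2) is the exact sequence of discrete torsion groups
$$0\to\text{Ш}^2(\widehat G)\to H^2(k,\widehat G)\to(G(\mathbf A)_{\rm pro})^D\to(G(k)_{\rm pro})^D\to0.$$
By Theorem 1.2.4, its Pontryagin dual is
$$0\to G(k)_{\rm pro}\to G(\mathbf A)_{\rm pro}\to H^2(k,\widehat G)^*\to\text{Ш}^1(G)\to0.$$
By Theorem 5.1.1, the sequence (5.1) for $i=1$ gives
$$0\to\text{Ш}^1(G)\to H^1(k,G)\to H^1(\mathbf A,G)\to H^1(k,\widehat G)^*\to\text{Ш}^2(G)\to0.$$
Its last map is the one defined by the Ш-pairing, by the construction in §5.3. Splicing these two sequences with (5.3) gives the theorem. All the maps are functorial in $G$. ∎

*Proof of Theorem 1.2.5.* Apply $(\cdot)^*$ to (5.3). Since $\widehat G(k)$ is finitely generated, $\widehat G(k)^{**}=\widehat G(k)_{\rm pro}$. With Corollary 5.2.2(ii) we obtain the exact sequence
$$0\to\widehat G(k)_{\rm pro}\to\widehat G(\mathbf A)_{\rm pro}\to H^2(k,G)^*\to\text{Ш}^2(G)^*\to0.$$
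Using Theorem 1.2.4, splice it with (5.2) for $i=1$, and then with (5.2) for $i=0$. ∎
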